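\documentclass[11pt, a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\code}{\mathcal{C}}

\title{Fixed points of signed networks, minimum in-degree,\\ and superposition codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The guessing number of a signed digraph is the logarithm of the maximum number of fixed points of a network defined on it. Gadouleau, Richard and Riis bounded it from below, in the Boolean case, by roughly half the minimum in-degree $\delta$. We first use superposition codes and arc contractions to prove that it is at least $\delta-\log_2 n-O(\sqrt{\delta\log\delta})$, for every signed digraph on $n$ vertices and every alphabet. We then derive a spectral upper bound, which yields digraphs of guessing number at most $\delta-\log_2 n-\Omega(\sqrt\delta)$ whenever $\delta$ is large and $\delta<n\le 2^{\delta/2}$. Hence the terms $\delta$ and $\log_2 n$ are exact, and the error term is optimal up to a factor $\sqrt{\log\delta}$. We finally remove this factor for cliques: the least guessing number of a signed clique on $n$ vertices is $n-\Theta(\sqrt n)$.
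\end{abstract}

\section{Introduction} \label{sec:intro}

A network of $n$ automata over the alphabet $[s]=\{0,\dots,s-1\}$ is a map $f:[s]^n\to[s]^n$; it is Boolean if $s=2$. Such maps are a classical model of gene regulation \cite{Kau69,Tho73}. In that setting one usually knows which genes activate or inhibit which others, but not the map itself. This knowledge is recorded in a signed digraph $D$, and the task is to infer properties of $f$ from $D$ (see \cite{Ric19} for a survey).

The maximum number of fixed points is a central example. Its logarithm in base $s$ is the guessing number $g(D,s)$, introduced for unsigned digraphs in connection with network coding \cite{Rii07}. It is at least the maximum number $c^+$ of disjoint non-negative cycles, and at most the minimum number $k^+$ of vertices meeting all non-negative cycles \cite{Ara08,Ric09}. Further bounds in terms of cycle packings are given in \cite{ARS17}.

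Coding theory provides lower bounds in terms of the minimum in-degree $\delta$. Without signs, we have $g(D,2)\ge\delta-\log_2 n$, and $g(D,s)\ge\delta$ for prime powers $s\ge n$ \cite{GR11,Gad20}. With arbitrary signs, the best bound we know of is due to Gadouleau, Richard and Riis \cite[Theorem 3]{GRR15}: if $\delta\ge\ln(4n)/2$, then
\begin{equation} \label{eq:old}
	g(D,2)\ge\frac\delta2-\sqrt{\frac{\delta\ln(4n)}2}-\log_2 n-1.
\end{equation}
When no arc is negative, the recent asymptotic solution of the Bermond--Thomassen conjecture \cite{BWW26} gives $g(D,s)\ge c^+\ge(1/2-o(1))\delta$, regardless of $n$. Thus both approaches stop at $\delta/2$.

We show that signs cost far less than a factor of two. Our main result (Theorem \ref{th:main}) is that
\[
	g(D,s)\ge\delta-\log_2 n-O\big(\sqrt{\delta\log\delta}\big)
\]
for all signed digraphs and all alphabets, where the term $\log_2n$ can be omitted if no arc is negative. The proof has two parts. A random tree of codewords gives the bound $\delta-O(\sqrt{\delta\log n})$ (Theorem \ref{th:tree}). We then make $n$ polynomial in $\delta$ by contracting arcs, losing about one unit of in-degree each time $n$ is halved.

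A square root in the error term is unavoidable. We bound the guessing number from above by means of the norm of the signed adjacency matrix (Theorem \ref{th:spectral}), and deduce digraphs with $g(D,s)\le\delta-\log_2n-\sqrt\delta/500$ (Theorem \ref{th:tight}). For signed cliques we prove a lower bound of matching order (Theorem \ref{th:clique}). For general digraphs, a factor $O(\sqrt{\log\delta})$ remains between our two error terms, and we have not been able to close this gap.

The paper proceeds as follows. Section \ref{sec:guessing} recalls the definitions and gives some operations on signed digraphs. Section \ref{sec:codes} constructs the codes. Section \ref{sec:reduction} reduces the number of vertices and proves the main result. Section \ref{sec:cliques} contains the upper bounds and treats signed cliques. Section \ref{sec:comparison} compares our bounds with the earlier ones.

\section{Guessing number of a signed digraph} \label{sec:guessing}

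\subsection{Networks and conflicts}

We follow the notation of \cite{GRR15}. A {\bf signed digraph} is $D=(V,E,\lambda)$ with $\lambda:E\to\{-1,0,1\}$ and $|V|=n\ge1$. It is {\bf unate} if no sign is $0$, and {\bf positive} if all signs are $1$. Paths and cycles are directed, and their sign is the product of the signs of their arcs. The in-neighbourhood of $i$ is $N(i)$. All implied constants are absolute; in particular they do not depend on $s\ge2$.

For $x,y\in[s]^n$ we write $x\le_i y$ if every $j\in N(i)$ satisfies $x_j\le y_j$, $x_j=y_j$ or $x_j\ge y_j$, according as $\lambda(j,i)$ is $1$, $0$ or $-1$. A {\bf network on $D$} is a map $f:[s]^n\to[s]^n$ such that $x\le_i y$ implies $f_i(x)\le f_i(y)$; it may ignore some arcs. The {\bf guessing number} $g(D,s)$ is the logarithm in base $s$ of the largest number of fixed points of such a map. Copying a value, or its reflection, along each arc of a family of disjoint non-negative cycles shows that $g(D,s)\ge c^+$.

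The pair $(x,y)$ is a {\bf conflict} at $i$ if $x\le_i y$ and $x_i>y_i$. Two fixed points never form a conflict. We shall constantly use the converse \cite[Proposition 1 and Theorem 1]{GRR15}: \emph{$s^{g(D,s)}$ is the maximum size of a code $\code\subseteq[s]^n$ without conflicts.}

If $D$ is unate, let $\Lambda$ be the matrix with $\Lambda_{ij}=\lambda(j,i)$ if $j\in N(i)$ and $\Lambda_{ij}=0$ otherwise, and let $\Lambda_i$ be its $i$-th row. Then
\begin{equation} \label{eq:aligned}
	x\le_i y\quad\iff\quad\Lambda_i\cdot(y-x)=\sum_{j\in N(i)}|y_j-x_j|.
\end{equation}

\subsection{Operations on signed digraphs}

Deleting an arc, deleting a vertex, or changing a sign from $0$ to $1$ cannot increase the guessing number. We need two more operations on a loopless unate digraph $D$.

An arc $(u,v)$ is {\bf contractible} if no out-neighbour of $v$ is $u$ or an out-neighbour of $u$. To {\bf contract} it, delete $v$ and replace each arc $(v,w)$ by an arc $(u,w)$ of sign $\lambda(u,v)\lambda(v,w)$. The result is loopless and unate, and the remaining vertices keep their in-degrees. Such contractions are standard in the study of disjoint cycles \cite{Tho83,Alo96,BWW26}.

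To {\bf double} $D$, add for each vertex $u$ a new vertex $u'$, an arc $(w,u')$ of sign $\lambda(w,u)$ for each $w\in N(u)$, a positive arc $(u',u)$ and a negative arc $(u,u')$. If all in-degrees were $d$, they become $d+1$. This is in the spirit of Thomassen's digraphs of logarithmic degree without even cycles \cite{Tho85}.

\begin{lemma} \label{lem:operations}
Neither contraction nor doubling increases the guessing number.
\end{lemma}

\begin{proof}
Let $f'$ be a network on the contracted digraph. Let $\pi(a)=a$ if $\lambda(u,v)=1$, and $\pi(a)=s-1-a$ otherwise. Set $f_v(x)=\pi(x_u)$. For each out-neighbour $w$ of $v$, obtain $f_w$ from $f'_w$ by substituting $\pi(x_v)$ for $x_u$, and keep the other functions. Then $f$ is a network on $D$, and every fixed point of $f'$ extends to one of $f$ by $x_v=\pi(x_u)$.

Now consider a network on the double of $D$. Its fixed points are determined by their restrictions to $V$. Suppose the restrictions of two fixed points $x,y$ form a conflict of $D$ at $u$. Then $x\le_{u'}y$, so $x_{u'}\le y_{u'}$. Hence $x\le_u y$ in the double, which gives $x_u\le y_u$, a contradiction.
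\end{proof}

\section{Superposition codes and signed networks} \label{sec:codes}

\begin{theorem} \label{th:tree}
Every signed digraph $D$ with $n\ge2$ vertices and minimum in-degree $\delta$ satisfies
\[
	g(D,s)\ge\delta-O\big(\sqrt{\delta\log n}\big).
\]
\end{theorem}

We may assume that $D$ is unate with all in-degrees equal to $\delta$. Let $L=A\ln n$, where $A$ is a large absolute constant. We may assume $L\le\delta$, since otherwise the bound is trivial. We shall construct an {\bf antichain}, that is, a code in which $x\le_i y$ holds for no $i$ and no distinct words $x,y$. An antichain has no conflicts.

It suffices to treat $s\le2\delta$. Indeed, if $\code\subseteq[t]^n$ and $\code'\subseteq[t']^n$ are antichains, then so is $\{t'x+x':x\in\code,\ x'\in\code'\}\subseteq[tt']^n$. For $s>2\delta$, choose an integer $a$ with $t=\lfloor s/2^a\rfloor\in[\delta,2\delta)$, and combine one antichain over $[t]$ with $a$ binary ones. As $t2^a\ge s(1-1/\delta)$, rounding $s$ down to $t2^a$ costs a factor of at most $4$ in the size of the code.

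The construction is a multi-level form of Cover's superposition coding \cite{Cov72}: the codewords form clouds within clouds. By \eqref{eq:aligned}, two comparable typical words of a small cloud are close on $N(i)$, so it is enough to keep its subclouds slightly apart.

\subsection{A chain of channels}

Let $\epsilon_k=2^k/s$ and $q_k=e^{-\epsilon_k}$, and let $K\ge1$ be least such that $\epsilon_K\ge1+\ln(\delta/L)$. Then
\begin{equation} \label{eq:K}
	K=O(\log n)\qquad\text{and}\qquad KL=O\big(\sqrt{\delta L}\log s\big).
\end{equation}
Let $X$ be uniform on $[s]$. Let $Y_0$ be the constant $(s-1)/2$. For $1\le k\le K$, let $Y_k=X+Z_k$, where $Z_k$ is independent of $X$ and takes each value $z\in\Z$ with probability proportional to $q_k^{|z|}$. Thus $Z_k$ is the difference of two independent geometric variables with generating function $(1-q_k)/(1-q_kz)$. The series $(1-q'z)/(1-qz)$ has non-negative coefficients for $q'<q$, so for $k\ge2$ we can obtain $Z_{k-1}$ from $Z_k$ by adding independent noise. We may therefore take $X,Y_K,\dots,Y_1,Y_0$ to be a Markov chain.

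Put $h_k(x,y)=-\ln\Pr(X=x\mid Y_k=y)$ and $H_k=\E\,h_k(X,Y_k)$, so that $H_0=\ln s$. By Bayes' formula and the Markov property respectively, for $k\ge1$,
\begin{gather}
	|h_k(x,y)-h_k(x',y)|\le\epsilon_k|x-x'|, \label{eq:lipschitz}\\
	\E\big[e^{-h_k(x,Y_k)}\mid Y_{k-1}=y\big]=e^{-h_{k-1}(x,y)}. \label{eq:markov}
\end{gather}
For vectors $x,y$ we write $h^i_k(x,y)=\sum_{j\in N(i)}h_k(x_j,y_j)$.

\begin{lemma} \label{lem:typical}
We have $\delta H_K=O(\sqrt{\delta L})$. Moreover, there are $a_0,\dots,a_K$ of sum $O(\sqrt{\delta L}\log s)$ with the following property. If the pairs $(x_j,y_j)$ are independent copies of $(X,Y_k)$, then for each $i$, with probability at least $1-4e^{-L}$,
\begin{equation} \label{eq:typical}
	\epsilon_k|\Lambda_i\cdot(y-x)|\le a_k\qquad\text{and}\qquad|h_k^i(x,y)-\delta H_k|\le a_k.
\end{equation}
\end{lemma}

\begin{proof}
Fix $k$, write $\epsilon=\epsilon_k$ and $q=q_k$, and let $\xi=\epsilon(Y_k-X)$ and $\eta=h_k(X,Y_k)+\ln(1-q)$. Note that $\E\,\xi=0$. Suppose first that $k\ge1$. Then
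\[
	\E\big[\xi^2e^{|\xi|/2}\big]\le2(1-q)\sum_{m\ge1}(\epsilon m)^2q^{m/2}=O\Big((1-q)\sum_{m\ge1}q^{m/4}\Big)=O(q^{1/4}).
\]
If $\bar y$ is the point of $[s]$ nearest to $y$, then $h_k(x,y)=\epsilon|x-\bar y|+\ln\Sigma$, where $\Sigma=\sum_{x'\in[s]}q^{|x'-\bar y|}$. We have $1-q^s\le(1-q)\Sigma\le1+q$ and $q^s\le e^{-2}$, whence $|\eta|\le|\xi|+2q$. It follows that $\E[\eta^2e^{|\eta|/2}]=O(q^{1/4})$ as well. For $k=K$ we have $\epsilon\ge1$, so
\[
	H_K\le\E|\xi|+4q=\frac{2\epsilon q}{1-q^2}+4q=O(q^{1/2})=O\big(\sqrt{L/\delta}\big).
\]

Let $v=O(q^{1/4})$ bound both moments above. For $\zeta\in\{\xi,\eta\}$ and $|\theta|\le1/2$, the inequality $e^t\le1+t+t^2e^{|t|}/2$ gives $\E\,e^{\theta\zeta}\le\exp(\theta\,\E\zeta+\theta^2v/2)$. For $k=0$ the same estimate holds with $v=O(1)$, as $|\xi|\le1/2$ and $\eta$ is constant. Apply Markov's inequality with $|\theta|=\min\{1/2,\sqrt{2L/(v\delta)}\}$. A sum of $\delta$ independent copies of $\zeta$, taken with any fixed signs, then deviates from its mean by more than $a_k:=\sqrt{2v\delta L}+4L$ with probability at most $2e^{-L}$. Finally, $\sum_kq_k^{1/8}=O(\log s)$, and \eqref{eq:K} gives the bound on $\sum_ka_k$.
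\end{proof}

\subsection{The random tree}

\begin{proof}[Proof of Theorem \ref{th:tree}]
For $1\le k\le K$ let
\[
	R_k=\delta(H_{k-1}-H_k)-a_k-5a_{k-1}-L.
\]
Take a rooted tree of depth $K$ in which each node of depth $k-1$ has $\lceil e^{R_k}\rceil$ children. Label the root $(Y_0,\dots,Y_0)$. If a node of depth $k-1$ has label $y$, each of its children independently receives a label whose $j$-th coordinate is drawn from the law of $Y_k$ given $Y_{k-1}=y_j$, independently for all $j$. In the same way, a leaf with label $y$ receives a word $x\in[s]^n$, with $x_j$ drawn from the law of $X$ given $Y_K=y_j$. The labels $y^0,\dots,y^K$ along a branch and the word $x$ at its end thus consist of $n$ independent copies of the chain. Call the leaf {\bf good} if
\begin{enumerate}
	\item[(a)] the pair $(x,y^k)$ satisfies \eqref{eq:typical} for all $i$ and all $0\le k\le K$;
	\item[(b)] $h^i_k(x,y')>\delta H_k+a_k+4a_{k-1}$ for all $i$, all $1\le k\le K$, and the label $y'$ of every sibling of the node of depth $k$ on the branch.
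\end{enumerate}

We first prove that many leaves are good. Condition on a branch and a word satisfying (a). For a sibling at depth $k$, \eqref{eq:markov} gives
\[
	\E\,e^{-h^i_k(x,y')}=e^{-h^i_{k-1}(x,y^{k-1})}\le e^{-\delta H_{k-1}+a_{k-1}}.
\]
By Markov's inequality, this sibling violates (b) at $i$ with probability at most $e^{-R_k-L}$. There are at most $e^{R_k}$ such siblings. A leaf is therefore good with probability at least $1-5n(K+1)e^{-L}$, which is at least $1/2$ if $A$ is large. Fix an outcome where at least half of the leaves are good. The natural logarithm of their number is at least
\[
	\sum_{k=1}^KR_k-\ln2\ge\delta\ln s-\delta H_K-6\sum_{k=0}^Ka_k-KL-1=\big(\delta-O(\sqrt{\delta L})\big)\ln s.
\]

We now prove that their words are distinct and form an antichain. Suppose two distinct good leaves carry words $x\le_i x'$, and let their last common ancestor have depth $k-1$. By \eqref{eq:aligned} and (a) at that ancestor,
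\[
	\sum_{j\in N(i)}|x'_j-x_j|=\Lambda_i\cdot(x'-x)\le\frac{2a_{k-1}}{\epsilon_{k-1}}.
\]
Let $y'$ be the label at depth $k$ on the branch of $x'$. By \eqref{eq:lipschitz} and (a),
\[
	h^i_k(x,y')\le h_k^i(x',y')+4a_{k-1}\le\delta H_k+a_k+4a_{k-1}.
\]
This contradicts (b) for the leaf carrying $x$.
\end{proof}

\section{Reducing the number of vertices} \label{sec:reduction}

\subsection{Meeting the non-negative cycles}

We need a rough bound on $k^+$ in terms of $c^+$ and $n$. The argument combines ball growing \cite{LR99}, the use of random low-congestion routings to find minors \cite{BLR10,KL24}, and the fact that every signing of the complete digraph on three vertices has a non-negative cycle (see \cite{ST87}).

\begin{lemma} \label{lem:separator}
Let $G$ be a signed digraph on $m\ge2$ vertices and let $r=\lceil m^{1/4}\rceil$. If $G$ has no non-negative cycle of length at most $54r$, then there is a set $S$ of $O(m^{3/4}\log m)$ vertices such that every strong component of $G-S$ has at most $0.995m$ vertices.
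\end{lemma}

\begin{proof}
Let $T=3000r$ and start with $S=\emptyset$. For $t=1,\dots,T$, look for a vertex $z_t$ whose in-ball and out-ball of radius $r$ in $G-S$ both have more than $0.995m$ vertices, and stop if there is none. For each of the at least $0.99m$ vertices $x$ lying in both balls, let $W(t,x)$ be the vertex set of a closed walk of $G-S$ through $z_t$ and $x$, of length at most $2r$. For the other $x$ let $W(t,x)=\emptyset$. Then add to $S$ every vertex which lies in $W(t,x)$ for more than $m/T$ values of $x$. Each step adds at most $2rT$ vertices, so $|S|=O(m^{3/4})$ throughout.

Suppose the process stops. Take any vertex of $G-S$, and let $B_0\subseteq\dots\subseteq B_r$ be its balls in a direction where $|B_r|\le0.995m$. Some $j<r$ satisfies $|B_{j+1}|\le m^{1/r}|B_j|$. Add $B_{j+1}\setminus B_j$ to $S$, set $B_j$ aside, and repeat in the remaining digraph, where balls can only be smaller. In the end every strong component of $G-S$ lies in one of the sets put aside, and we have added at most $(m^{1/r}-1)m=O(m^{3/4}\log m)$ vertices, as required.

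Suppose now that all $T$ steps succeed. For a uniformly random pair $(t,x)$, any given vertex lies in $W(t,x)$ with probability at most $2/T$, because it is added to $S$ at most once and is never used afterwards. So the sets given by two independent pairs meet with probability at most $4r/T$. Let $\Gamma$ be the bipartite graph obtained from $K_{3,3}$ by replacing each edge by a path with three edges. Assign independent uniform indices $t$ to the vertices on one side of $\Gamma$, and independent uniform vertices $x$ to those on the other. Each of the $27$ edges $e$ of $\Gamma$ receives a set $W_e=W(t,x)$. Since $27\cdot0.01+\binom{27}2\cdot4r/T<1$, we can make every $W_e$ non-empty, and $W_e\cap W_{e'}=\emptyset$ whenever $e$ and $e'$ have no common end. If $e$ and $e'$ do have a common end, then $W_e$ and $W_{e'}$ meet.

For each vertex $v$ of $K_{3,3}$, let $U_v$ be the union of the three sets $W_e$ with $e$ incident to $v$. These six sets are disjoint and induce strong subgraphs. Call the vertices $a_1,a_2,a_3,b_1,b_2,b_3$, and orient the edges as $a_i\to b_i$ and $b_i\to a_j$ for $j\ne i$. For each arc $v\to w$, the set $W_e$ of the corresponding middle edge contains a path from $U_v$ to $U_w$; choose a shortest one. These nine paths are disjoint and have no internal vertex in any of the six sets. For any two consecutive arcs $u\to v\to w$, fix a path within $U_v$ joining the two corresponding paths.

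The oriented $K_{3,3}$ has three cycles of length four and two of length six, and each now yields a cycle of $G$ of length at most $54r$. Together they use every arc of $K_{3,3}$, and every pair of consecutive arcs, an even number of times. The product of the five signs is thus non-negative, so they are not all $-1$. This is a contradiction.
\end{proof}

\begin{lemma} \label{lem:feedback}
Every signed digraph satisfies $k^+=O(c^+n^{5/6})$.
\end{lemma}

\begin{proof}
We may assume that $c^+\ge1$ and that $n$ is large. Let $R=n^{5/6}\ge54\lceil n^{1/4}\rceil$. Delete a maximal family of disjoint non-negative cycles of length at most $R$; it has at most $c^+R$ vertices. Then, in rounds, apply Lemma \ref{lem:separator} to every strong component with more than $R$ vertices and delete the resulting sets. A round deletes $O(nR^{-1/4}\log n)$ vertices. After $O(\log n)$ rounds all strong components have at most $R$ vertices, so no non-negative cycle is left. The rounds delete $O(n^{19/24}\log^2n)=O(n^{5/6})$ vertices in total.
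\end{proof}

\subsection{The lower bound for all signed digraphs}

The use of the local lemma in the next proof follows Alon and Linial \cite{AL89}.

\begin{lemma} \label{lem:round}
Let $D$ be a loopless unate digraph on $n$ vertices with all in-degrees equal to $d\le\delta$, and suppose $g(D,s)<\delta$. Let $k=0$ if $D$ is positive, and otherwise let
\[
	k=\Big\lceil\tfrac16\log_2n+\log_2(\delta+1)\Big\rceil+3.
\]
If $d>k$, there is a loopless unate digraph $D'$ on $O(\delta^2n^{5/6})$ vertices, positive if $D$ is, with all in-degrees equal to $d-k$ and $g(D',s)\le g(D,s)$.
\end{lemma}

\begin{proof}
We have $c^+<\delta$, and at most $\delta n^{5/6}$ vertices have out-degree above $n^{1/6}$. By Lemma \ref{lem:feedback}, there is a set $Z$ of size $O(\delta n^{5/6})$ which contains these vertices and meets all non-negative cycles.

We claim that every non-empty induced subgraph of $D-Z$ has a vertex of in-degree at most $k$. If $D$ is positive this holds because $D-Z$ is acyclic. Otherwise, take a counterexample, keep exactly $k$ arcs entering each of its vertices, and give the vertices independent uniform colours $\chi(v)=\pm1$. The event that no arc $(u,v)$ entering $v$ has sign $\chi(u)\chi(v)$ has probability $2^{-k}$. It involves $k+1$ colours, each of which is involved in at most $2n^{1/6}$ such events. As $e\cdot2^{-k}\cdot2(k+1)n^{1/6}<1$, the Lov\'asz local lemma gives a colouring avoiding all these events. Following arcs of sign $\chi(u)\chi(v)$ backwards then produces a positive cycle, a contradiction.

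By the claim, $V\setminus Z$ can be ordered so that each vertex has at most $k$ later in-neighbours. Delete the arcs from later to earlier vertices, and then further arcs until all in-degrees equal $d-k$. Now all arcs of $D-Z$ go forwards. Since $d-k\ge1$, there is still a cycle, so $Z\ne\emptyset$.

Suppose some $u\notin Z$ has no out-neighbour in $Z$. If it has no out-neighbour at all, delete it. Otherwise let $v$ be its last out-neighbour. Every out-neighbour of $v$ is in $Z$ or comes after $v$, so $(u,v)$ is contractible, and we contract it. Both operations preserve $Z$, the in-degrees, and the fact that the arcs of $D-Z$ go forwards. By Lemma \ref{lem:operations}, neither increases the guessing number. When no such $u$ remains, every vertex is in $Z$ or is an in-neighbour of a vertex of $Z$, so at most $(\delta+1)|Z|$ vertices are left.
\end{proof}

\begin{theorem} \label{th:main}
For every $s\ge2$, every signed digraph $D$ with $n$ vertices and minimum in-degree $\delta\ge2$ satisfies
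\[
	g(D,s)\ge\delta-\log_2n-O\big(\sqrt{\delta\log\delta}\big).
\]
If $D$ has no negative arc, then $g(D,s)\ge\delta-O(\sqrt{\delta\log\delta})$.
\end{theorem}

\begin{proof}
We may assume that $\delta$ is large and that $g(D,s)<\delta$. Delete the loops, change all zero signs to $1$, and delete arcs until all in-degrees are $\delta-1$. Call the result $D_0$. Let $B\ge1$ be the constant implied in Lemma \ref{lem:round}. As long as $D_t$ has $n_t>(B\delta^2)^{12}$ vertices, let $D_{t+1}$ be obtained from it by that lemma. Then $n_{t+1}\le B\delta^2n_t^{5/6}\le n_t^{11/12}$. Let $d_t$ be the common in-degree of $D_t$.

If $D$ has no negative arc, then $d_t=\delta-1$ for all $t$. In general we may assume $\delta-\log_2n\ge\sqrt\delta$, since otherwise the bound is trivial. In particular $\log_2n<\delta$, so there are $O(\log\delta)$ steps. At each step,
\[
	d_{t+1}-\log_2n_{t+1}\ge d_t-\tfrac16\log_2n_t-\tfrac56\log_2n_t-O(\log\delta).
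\]
Therefore
\[
	d_t-\log_2n_t\ge\delta-\log_2n-O(\log^2\delta)\ge\sqrt\delta/2
\]
throughout, which also guarantees the hypothesis $d>k$ of the lemma at every step.

In both cases the last digraph $D_t$ has $\delta^{O(1)}$ vertices. Theorem \ref{th:tree} then gives $g(D,s)\ge g(D_t,s)\ge d_t-O(\sqrt{\delta\log\delta})$.
\end{proof}

\section{Upper bounds and signed cliques} \label{sec:cliques}

\subsection{A spectral upper bound}

We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm. The ratio in the next theorem is the one that appears in Forster's lower bound on the sign-rank of a matrix \cite{For02}. Here the codes need not be linear, and the proof is different.

\begin{theorem} \label{th:spectral}
For every $s\ge2$, every loopless unate digraph $D$ on $n$ vertices satisfies
\[
	g(D,s)\le n-\frac n{200\,\|\Lambda-I\|}.
\]
\end{theorem}

\begin{proof}
Let $M=\Lambda-I$, $\mu=\|M\|\ge1$ and $\rho=1-1/s$. With $\ii=\sqrt{-1}$, define real functions $u,v$ on the circle by
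\[
	w(t)=u(t)+\ii v(t)=-\ln(1-\rho e^{\ii t})=\sum_{m\ge1}\frac{\rho^m}me^{\ii mt}.
\]
Then $u\le\ln s$ and $|v|\le\pi/2$. For $\theta$ in the $n$-dimensional torus, write $u_j=u(\theta_j)$, $v_j=v(\theta_j)$ and $\mathbf v=(v_j)_j$. Integrals are taken with respect to the uniform probability measure. Given a non-empty code $\code$ without conflicts, and $\beta\ge0$, put
\[
	P(\theta)=\sum_{x\in\code}e^{\ii\theta\cdot x},\qquad\Psi(\beta)=\int|P|^2e^{\beta\sum_ju_j},
\]
so that $\Psi(0)=|\code|$. Let $\E_\beta$ denote expectation under the density $|P|^2e^{\beta\sum_ju_j}/\Psi(\beta)$.

We first bound $\Psi$ from above. Let $\phi=\beta M\mathbf v$, fix a vertex $k$, and consider
\[
	F(\theta)=(u_k-\ii v_k)\,e^{\ii\phi_k}e^{\beta\sum_ju_j}.
\]
This is a product of functions of the individual $\theta_j$. The factor for $j=k$ is $\bar we^{\beta\bar w}$, which has only negative frequencies. The factor is $e^{\beta w}$ if $\Lambda_{kj}=1$, and $e^{\beta\bar w}$ if $\Lambda_{kj}=-1$; these have only non-negative and only non-positive frequencies, respectively. Hence the Fourier coefficient $\hat F(y-x)$ vanishes unless $(x,y)$ is a conflict at $k$, and
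\[
	\int|P|^2F=\sum_{x,y\in\code}\hat F(y-x)=0.
\]
Taking real parts gives $\E_\beta[u_k\cos\phi_k+v_k\sin\phi_k]=0$. Summing over $k$,
\begin{align*}
	(\ln\Psi)'(\beta)=\E_\beta\sum_ku_k&=\E_\beta\sum_k\big(u_k(1-\cos\phi_k)-v_k\sin\phi_k\big)\\
	&\le\E_\beta\Big[\frac{\ln s}2\|\phi\|^2+\|\mathbf v\|\,\|\phi\|\Big]\le\frac{\pi^2n}4\Big(\frac{\ln s}2\beta^2\mu^2+\beta\mu\Big).
\end{align*}
Integrating up to $b=1/(20\mu)$, we obtain
\begin{equation} \label{eq:psi}
	\ln\frac{\Psi(b)}{|\code|}\le\frac{\pi^2nb}4\Big(\frac{\ln s}{2400}+\frac1{40}\Big)\le\frac{nb}{10}\ln s.
\end{equation}

We now bound $\Psi(b)$ from below. Let $Q(t)=\sum_{a\in[s]}e^{\ii at}$. Under the probability density $|Q|^2/s$, the mean of $\cos t$ is $\rho$. So the mean of $e^{-2u}=1+\rho^2-2\rho\cos t$ is $1-\rho^2=(2s-1)/s^2\le s^{-2/5}$. By Jensen's inequality, $\int|Q|^2e^{-bu}\le s^{1-b/5}$. The Cauchy--Schwarz inequality then gives
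\[
	|\code|^2=\Big|\int P(\theta)\prod_j\overline{Q(\theta_j)}\,\Big|^2\le\Psi(b)\,s^{n-nb/5}.
\]
Together with \eqref{eq:psi}, this yields $|\code|\le s^{n-nb/10}$.
\end{proof}

A {\bf signed clique} is a loopless complete digraph with arbitrary signs on its arcs.

\begin{corollary} \label{cor:hadamard}
For every $n$ there is a unate clique $D$ on $n$ vertices with $g(D,s)\le n-\sqrt n/300$ for all $s\ge2$.
\end{corollary}

\begin{proof}
Take an $n\times n$ submatrix of a Sylvester--Hadamard matrix of order less than $2n$, and multiply its rows by $\pm1$ so that all diagonal entries are $-1$. The result is of the form $\Lambda-I$ and has norm at most $\sqrt{2n}$.
\end{proof}

\begin{theorem} \label{th:tight}
Let $\delta$ be large enough and let $\delta<n\le2^{\delta/2}$. There is a loopless unate digraph $D$ on $n$ vertices, with all in-degrees equal to $\delta$, such that for all $s\ge2$,
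\[
	g(D,s)\le\delta-\log_2n-\frac{\sqrt\delta}{500}.
\]
\end{theorem}

\begin{proof}
Let $k=\lfloor\log_2(n/(\delta+1))\rfloor$ and $m=\delta+1-k\ge\delta/2$. Double $k$ times the clique on $m$ vertices given by Corollary \ref{cor:hadamard}. The result has $m2^k\le n$ vertices, all of in-degree $\delta$. Add sinks of in-degree $\delta$ until there are $n$ vertices; this does not change the guessing number. By Lemma \ref{lem:operations},
\[
	g(D,s)\le m-\frac{\sqrt m}{300}\le\delta-\log_2n+\log_2(\delta+1)+2-\frac{\sqrt\delta}{425}.\qedhere
\]
\end{proof}

\subsection{The exact order for signed cliques}

\begin{theorem} \label{th:clique}
For every $s\ge2$, every signed clique $D$ on $n$ vertices satisfies $g(D,s)\ge n-O(\sqrt n)$.
\end{theorem}

We may assume that $D$ is unate, so that $M=\Lambda-I$ has entries $\pm1$. Put $\|z\|_M=\|Mz\|_\infty\le\|z\|_1$. By \eqref{eq:aligned}, every conflict $(x,y)$ satisfies $\|x-y\|_M=\|x-y\|_1$. The {\bf width} of a set is its diameter for $\|\cdot\|_M$, while distances refer to $\|\cdot\|_1$. For real $k\ge0$ let $B(k)=\{z\in\Z^n:\|z\|_1\le k\}$. Since $|B(k)|\le2^{\min\{n,k\}}\binom{n+k}k$ for integer $k$, we have
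\begin{equation} \label{eq:ball}
	\ln|B(k)|=O\big(n\min\{(k/n)^{15/16},(k/n)^{1/2}\}\big).
\end{equation}
We need two lemmas. The first uses Maurey's empirical method (see \cite{Car85}). The second is a ball growing argument of the kind used for metric Ramsey theorems (compare \cite{MN07}).

\begin{lemma} \label{lem:cover}
For every $k>0$ and every integer $m\ge1$, the ball $B(k)$ is covered by at most $|B(m)|^2$ sets of width at most $6kn^{1/4}m^{-3/4}$.
\end{lemma}

\begin{proof}
Let $x\in B(k)$, and let $z$ be the sum of $m$ independent random vectors of $B(1)$, each of mean $x/k$. Every coordinate of $y=M(mx/k-z)$ is a sum of $m$ independent centred variables bounded by $2$, so its fourth moment is at most $48m^2$. Fix $z\in B(m)$ with $\sum_iy_i^4\le48nm^2$. Let $a=(48nm)^{1/4}$, and obtain $z'$ by rounding each coordinate of $y/a$ towards zero. Then $\|z'\|_1\le\sum_i(y_i/a)^4\le m$, so $z'\in B(m)$. The points $x$ with a given pair $(z,z')$ form a set of width at most $2ak/m$.
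\end{proof}

\begin{lemma} \label{lem:grow}
Let a finite set $X\subseteq\Z^n$ be covered by $A_1,\dots,A_T\subseteq\Z^n$, and let $R,\ell>0$. Then $X$ has subsets of total size at least $T^{-\ell/R}|X|$, at pairwise distances greater than $\ell$, each contained in some $A_t+B(R)$.
\end{lemma}

\begin{proof}
We use induction on $|X|$. Let $r=\lfloor R/\ell\rfloor+1$, choose $t$ with $|X\cap A_t|\ge|X|/T$, and put $U_j=X\cap(A_t+B(j\ell))$. Some $0\le j<r$ satisfies $|U_{j+1}|\le T^{1/r}|U_j|\le T^{\ell/R}|U_j|$. Keep $U_j$, and apply the induction hypothesis to $X\setminus U_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:clique}]
Start with the code $[s]^n$. For each power of two $1\le\Delta\le ns$ in turn, we pass to a subcode with no conflict at distance in $[\Delta,2\Delta)$. The final code then has no conflicts.

Fix $\Delta$. Let $k$ run downwards through the powers of two in $[\Delta/4,2ns)$, negative exponents being allowed, and put
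\[
	\tau=\frac k{\Delta\sqrt n},\qquad\omega=\min\{\tau,1/\tau\},\qquad\gamma_k=\frac{\omega^{1/10}}{60},
\]
so that $\sum_k\gamma_k\le1/2$. Before step $k$, the code is partitioned into clusters at pairwise distances greater than $2\Delta$. Each cluster lies in $A+B(k)$ for some set $A\subseteq\Z^n$ of width at most $\Delta\sum_{k'>k}\gamma_{k'}$. Initially there is one cluster and $A=\{0\}$. At step $k$, cover $B(k)$ by the least possible number $T$ of subsets $P_t$ of width at most $\gamma_k\Delta$. Apply Lemma \ref{lem:grow} to each cluster, with the sets $A+P_t$, $R=k/2$ and $\ell=2\Delta$. This restores the invariant for $k/2$ and keeps a fraction at least $T^{-4\Delta/k}$ of the code. After the step $k=\Delta/4$, every cluster has width at most $\Delta/2+\Delta/4<\Delta$. So two remaining words satisfy $\|x-y\|_M<\Delta$ or $\|x-y\|_1>2\Delta$, and cannot form a conflict at distance in $[\Delta,2\Delta)$.

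It remains to bound the losses. We apply Lemma \ref{lem:cover} with $m=\lceil n(6\tau/\gamma_k)^{4/3}\rceil$; as $\tau\ge1/(4\sqrt n)$, the ceiling at most doubles this number. Thus $m/n$ is $O(\tau^{6/5})$ if $\tau\le1$, and $O(\tau^{22/15})$ if $\tau\ge1$. In both cases \eqref{eq:ball} gives $\ln T=O(n\tau\omega^{1/8})$. Covering by singletons also gives $\ln T=O(\sqrt{kn})$. The step therefore reduces the logarithm of the size of the code by at most
\[
	\frac{4\Delta}k\ln T=O\bigg(\sqrt n\,\min\Big\{\omega^{1/8},\Big(\frac\Delta{\tau\sqrt n}\Big)^{1/2}\Big\}\bigg).
\]
Group the pairs $(\Delta,k)$ by the value of $\tau$, which lies in a geometric progression of ratio $2$. For a given $\tau$, the minima with $\Delta\le\omega\tau\sqrt n$ add up to $O(\omega^{1/2})$. Since $k<2ns$ forces $\Delta<2s\sqrt n/\tau$, there are only $O(\log(2s/\omega))$ other values of $\Delta$. The total loss is thus
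\[
	O\Big(\sqrt n\sum_\tau\omega^{1/8}\log(2s/\omega)\Big)=O(\sqrt n\log s).\qedhere
\]
\end{proof}

By Corollary \ref{cor:hadamard} and Theorem \ref{th:clique}, the least guessing number of a signed clique is $n-\Theta(\sqrt n)$, uniformly in $s$. This is also the typical value. Indeed, independent uniform signs $\pm1$ give $\|\Lambda\|=O(\sqrt n)$ with probability tending to $1$ \cite[Theorem 4.4.5]{Ver18}, and Theorem \ref{th:spectral} applies.

\section{Comparison between bounds} \label{sec:comparison}

Let $g_{\min}(n,\delta,s)$ be the least guessing number of a signed digraph with $n$ vertices and minimum in-degree $\delta$. Theorems \ref{th:main} and \ref{th:tight} combine as follows.

\begin{corollary}
There is an absolute constant $C$ such that, for all large $\delta$, all $\delta<n\le2^{\delta/2}$ and all $s\ge2$,
\[
	\delta-\log_2n-C\sqrt{\delta\log\delta}\le g_{\min}(n,\delta,s)\le\delta-\log_2n-\frac{\sqrt\delta}{500}.
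\]
\end{corollary}

Compared with \eqref{eq:old}, the leading term is doubled, the square root no longer involves $n$, and the alphabet is arbitrary. The term $\log_2n$ does not shrink as $s$ grows, in contrast with the unsigned case. Some restriction on $n$ is needed in the corollary: doubling a single vertex $\delta$ times gives $n=2^\delta$ and guessing number $0$.

We can also settle the asymptotic comparison of lower bounds made in \cite[Section 5]{GRR15}. Consider a sequence of positive digraphs with $n\to\infty$, $\delta/n\to\bar\delta$ and $g(D,2)/n\to\bar g$. That paper obtains $\bar g\ge\bar\delta/2$, and $\bar g\ge1-H(2(1-\bar\delta))$ for $\bar\delta\ge3/4$, where $H$ is the binary entropy function. Theorem \ref{th:main} gives
\[
	\bar g\ge\bar\delta,
\]
for arbitrary signs. This is strictly better than both bounds for $0<\bar\delta<1$, because $H(p)\ge2p$ on $[0,1/2]$. It is optimal for every $\bar\delta$, since a positive clique on $\delta+1$ vertices, with added sinks, has $k^+=\delta$.

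For special signs, earlier bounds can still have a smaller error term. For instance, the positive and the negative clique have Boolean guessing number $n-O(\log n)$ \cite[Section 4]{GRR15}. Corollary \ref{cor:hadamard} shows that this does not extend to all signed cliques. What remains open is whether Theorem \ref{th:clique} extends to all signed digraphs.

\begin{question}
Is $g(D,s)\ge\delta-\log_2n-O(\sqrt\delta)$ for every signed digraph $D$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Alo96}
N.~Alon, \emph{Disjoint directed cycles}, Journal of Combinatorial Theory, Series B \textbf{68} (1996), 167--178.

\bibitem{AL89}
N.~Alon and N.~Linial, \emph{Cycles of length $0$ modulo $k$ in directed graphs}, Journal of Combinatorial Theory, Series B \textbf{47} (1989), 114--119.

\bibitem{Ara08}
J.~Aracena, \emph{Maximum number of fixed points in regulatory Boolean networks}, Bulletin of Mathematical Biology \textbf{70} (2008), 1398--1409.

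\bibitem{ARS17}
J.~Aracena, A.~Richard, and L.~Salinas, \emph{Number of fixed points and disjoint cycles in monotone Boolean networks}, SIAM Journal on Discrete Mathematics \textbf{31} (2017), 1702--1725.

\bibitem{BWW26}
J.~Bang-Jensen, G.~Wang, and Y.~Wang, \emph{An asymptotic bound for the Bermond--Thomassen Conjecture}, 2026, arXiv:2610.11517.

\bibitem{BLR10}
P.~Biswal, J.~R. Lee, and S.~Rao, \emph{Eigenvalue bounds, spectral partitioning, and metrical deformations via flows}, Journal of the ACM \textbf{57} (2010), no.~3.

\bibitem{Car85}
B.~Carl, \emph{Inequalities of Bernstein--Jackson-type and the degree of compactness of operators in Banach spaces}, Annales de l'Institut Fourier \textbf{35} (1985), no.~3, 79--118.

\bibitem{Cov72}
T.~M. Cover, \emph{Broadcast channels}, IEEE Transactions on Information Theory \textbf{18} (1972), 2--14.

\bibitem{For02}
J.~Forster, \emph{A linear lower bound on the unbounded error probabilistic communication complexity}, Journal of Computer and System Sciences \textbf{65} (2002), 612--625.

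\bibitem{Gad20}
M.~Gadouleau, \emph{On the influence of the interaction graph on a finite dynamical system}, Natural Computing \textbf{19} (2020), 15--28.

\bibitem{GRR15}
M.~Gadouleau, A.~Richard, and S.~Riis, \emph{Fixed points of Boolean networks, guessing graphs, and coding theory}, SIAM Journal on Discrete Mathematics \textbf{29} (2015), 2312--2335. Numbering as in arXiv:1409.6144.

\bibitem{GR11}
M.~Gadouleau and S.~Riis, \emph{Graph-theoretical constructions for graph entropy and network coding based communications}, IEEE Transactions on Information Theory \textbf{57} (2011), 6703--6717.

\bibitem{Kau69}
S.~A. Kauffman, \emph{Metabolic stability and epigenesis in randomly constructed genetic nets}, Journal of Theoretical Biology \textbf{22} (1969), 437--467.

\bibitem{KL24}
T.~Korhonen and D.~Lokshtanov, \emph{Induced-minor-free graphs: separators, subexponential algorithms, and improved hardness results}, Proceedings of the ACM-SIAM Symposium on Discrete Algorithms, 2024.

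\bibitem{LR99}
T.~Leighton and S.~Rao, \emph{Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms}, Journal of the ACM \textbf{46} (1999), 787--832.

\bibitem{MN07}
M.~Mendel and A.~Naor, \emph{Ramsey partitions and proximity data structures}, Journal of the European Mathematical Society \textbf{9} (2007), 253--275.

\bibitem{Ric09}
A.~Richard, \emph{Positive circuits and maximal number of fixed points in discrete dynamical systems}, Discrete Applied Mathematics \textbf{157} (2009), 3281--3288.

\bibitem{Ric19}
A.~Richard, \emph{Positive and negative cycles in Boolean networks}, Journal of Theoretical Biology \textbf{463} (2019), 67--76.

\bibitem{Rii07}
S.~Riis, \emph{Information flows, graphs and their guessing numbers}, The Electronic Journal of Combinatorics \textbf{14} (2007), R44.

\bibitem{ST87}
P.~Seymour and C.~Thomassen, \emph{Characterization of even directed graphs}, Journal of Combinatorial Theory, Series B \textbf{42} (1987), 36--45.

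\bibitem{Tho73}
R.~Thomas, \emph{Boolean formalization of genetic control circuits}, Journal of Theoretical Biology \textbf{42} (1973), 563--585.

\bibitem{Tho83}
C.~Thomassen, \emph{Disjoint cycles in digraphs}, Combinatorica \textbf{3} (1983), 393--396.

\bibitem{Tho85}
C.~Thomassen, \emph{Even cycles in directed graphs}, European Journal of Combinatorics \textbf{6} (1985), 85--89.

\bibitem{Ver18}
R.~Vershynin, \emph{High-dimensional probability}, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
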